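\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\vv}{\overrightarrow{v}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\so}{{\textstyle\sum^{\circ}}}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
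\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}

\title{Size of a minimal cutset for general capacities: generic convergence and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Give i.i.d.\ capacities of law $G$ to the edges of $\sZ^d$, and let $\psi_n$ be the least number of edges in a cutset of minimal capacity of a flat cylinder of side $n$. Dembin and Th\'eret proved that $\psi_n/n^{d-1}$ converges when $G(\{0\})>1-p_c(d)$. We show how far this law of large numbers extends to the other laws. For every $G$ with $G(\{+\infty\})<p_c(d)$, it holds after adding to the capacities any positive constant outside a countable set. Our main result is that this exceptional set cannot be removed: in a sufficiently high dimension there is a law with two positive values for which $\psi_n/n^{d-1}$ almost surely diverges. For this law, two phases of the minimal cutset have the same capacity and different sizes, and the parity of $n$ decides between them.

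\section{Introduction}

In first passage percolation, the maximal flow through a cylinder is the least capacity of a set of edges that separates its top from its bottom. The law of large numbers for this capacity is known without any moment assumption, by the work of Rossignol and Th\'eret \cite{RT}. Much less is known about the number of edges of an optimal cutset. Kesten \cite{Kesten} and Zhang \cite{Zhang} bounded it by a multiple of the area of the base when the edges of positive capacity percolate. Dembin and Th\'eret \cite{DT} proved a law of large numbers when these edges are subcritical. Their proof uses that the optimal cutsets then have capacity zero.

The natural question is whether the theorem of \cite{DT} holds for every law covered by \cite{RT}. This is the analogue for surfaces of the problem of Hammersley and Welsh \cite{HW} on the length of geodesics. We prove that the answer is negative, although it is positive for a generic law.

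Section \ref{s2} contains the definitions, the earlier results and our two theorems. Sections \ref{s3} to \ref{s6} deal with a stationary problem in the whole space, for which we prove that two phases coexist. In section \ref{s7} we find the phase that is selected by a slab. In section \ref{s8} we return to cylinders.

\section{Definitions, background and main results}\label{s2}

\subsection{Maximal flows and minimal cutsets}

The edges of $\sZ^d$ carry independent capacities $t_e$ of law $G$ on $[0,+\infty]$. Let $A$ be a non-degenerate hyperrectangle with unit normal $\vv$, and let $\cyl(A,h)=A+[0,h]\vv$. The bottom (resp.\ top) of this cylinder consists of its vertices that are joined to an outside vertex by an edge meeting $A$ (resp.\ $A+h\vv$). A cutset is a set of edges that meets every path from the bottom to the top in the cylinder. The maximal flow $\Phi_G(A,h)$ is the least total capacity of a cutset, and the cutsets that achieve it are called minimal. We write $\psi_G(A,h,\vv)$ for the least cardinality $|E|$ of a minimal cutset $E$. As in \cite{DT}, a height function satisfies $(\star)$ if $h(n)/\log n\to\infty$ and $h(n)/n\to0$.

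\subsection{Background}

\begin{thm}[Rossignol and Th\'eret \cite{RT}]\label{RT}
If $G(\{+\infty\})<p_c(d)$, there is a finite constant $\nu_G(\vv)$ such that $\Phi_G(nA,h(n))/\cH^{d-1}(nA)\to\nu_G(\vv)$ a.s., for every $A$ normal to $\vv$ and every $h$ satisfying $(\star)$.
\end{thm}

\begin{thm}[Dembin and Th\'eret \cite{DT}]\label{DT}
If $d\geq3$ and $G(\{0\})>1-p_c(d)$, then $\psi_G(nA,h(n),\vv)/\cH^{d-1}(nA)$ converges a.s.\ to a finite constant, the same for every $A$ normal to $\vv$ and every $h$ satisfying $(\star)$.
\end{thm}

For geodesics, Hammersley and Welsh \cite{HW} and Smythe and Wierman \cite{SW} noticed that the length is controlled by the derivative of the time constant under a shift of the weights. This method was developed by Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS} and by Bates \cite{Bates}. It does not decide what happens at a point of non-differentiability.

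Our counterexample comes from a first order transition of the kind found by Aharony \cite{Aharony} in the mean-field Ising model with a discrete random field. On the lattice, long-range order in a random field was proved by Bricmont and Kupiainen \cite{BK}, and more simply by Ding and Zhuang \cite{DZ}. The latter argument was extended to minimal cutsets by Bassan, Gilboa and Peled \cite{BGP}, and to other models in \cite{CZLZ}. These works concern phases that are exchanged by a symmetry. Our two phases have different sizes, so no such symmetry exists and we argue differently.

\subsection{Main results and idea of the proof}

For $a>0$, let $G_a$ be the law of $t_e+a$. The positive result is the argument of \cite{HW,SW} transposed to cutsets, and we prove it at once.

\begin{thm}\label{generic}
Let $d\geq2$, $G(\{+\infty\})<p_c(d)$ and $\vv\in\mathbb S^{d-1}$. For all $a>0$ outside a countable set, all $A$ normal to $\vv$ and all $h$ satisfying $(\star)$,
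$$\lim_{n\to\infty}\frac{\psi_{G_a}(nA,h(n),\vv)}{\cH^{d-1}(nA)}=\frac{d}{da}\nu_{G_a}(\vv)\quad\text{a.s.}$$
\end{thm}

\begin{proof}
The flows are a.s.\ finite for large $n$, and concave in $a$. A minimal cutset $E$ for $G_a$ satisfies $\Phi_{G_{a+\delta}}-\Phi_{G_a}\le\delta|E|\le\Phi_{G_a}-\Phi_{G_{a-\delta}}$. By Theorem \ref{RT}, the claim holds wherever the concave function $a\mapsto\nu_{G_a}(\vv)$ is differentiable.
\end{proof}

Our main result is the following.

\begin{thm}\label{main}
Let $\eta>0$ be small enough, and then let $k$ be a large enough power of two. Set $m=k^2$, $d=m+k$, $\vv=(e_1+\dots+e_m)/k$ and $h(n)=\lfloor n^{1/4}\rfloor/k$. There exist $K\in[1/2,2]$ and a non-degenerate hyperrectangle $A$ normal to $\vv$ with the following property. For
$$G=\Big(1-\frac\eta m\Big)\delta_1+\frac\eta m\,\delta_{1+2kK}\,,$$
almost surely, every sequence $(E_n)$ of minimal cutsets of $\cyl(nA,h(n))$ satisfies
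$$\limsup_{n\text{ odd}}\frac{|E_n|}{\cH^{d-1}(nA)}\le k+\frac\eta2\,,\qquad\liminf_{n\text{ even}}\frac{|E_n|}{\cH^{d-1}(nA)}\geq k+\frac{3\eta}2\,.$$
In particular $\psi_G(nA,h(n),\vv)/\cH^{d-1}(nA)$ does not converge, even in law.
\end{thm}

\begin{rk}
The function $h$ satisfies $(\star)$. Since $\eta/m<1/(2d)\le p_c(d)$, the law $G$ is the shift by $1$ of a law covered by Theorem \ref{DT}. Our dimension is not explicit and our direction is rational. We do not decide whether divergence can occur in low dimension, in an irrational direction, or when $G(\{0\})=1-p_c(d)$.
\end{rk}

Here is the mechanism. A flat cutset can avoid an edge of large capacity by going around one of its endpoints, at the price of about $2k$ ordinary edges. Neighbouring detours share a part of this price. Hence, for a suitable $K$ close to $1$, there are two optimal strategies: make almost all the detours, or almost none. We choose two large opposite faces of the cylinder that favour the detours in the layers of one parity, and oppose them more strongly in the other layers. The two faces favour the same layers exactly when $n$ is even.

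All this is explicit in the limit $k\to\infty$. However, the error of this approximation is proportional to $n^{d-1}$, whereas the effect of the faces is of order $n^{d-2}$. We overcome this by two inductions on scales. In both, we first make the coarse features of a cutset independent of the environment. We then amplify a rare defect by taking unions and intersections of independent copies.

\subsection{More notations and useful results}

From now on we are in the setting of Theorem \ref{main}. The constants in $O(\cdot)$ are absolute, the constants $C$ may depend on $\eta$, and the constants $C_d$ may also depend on $k$. \emph{The symbol $o(1)$ refers to $k\to\infty$ with $\eta$ fixed.} The parameters $h$ and $n$ are taken large after $k$.

Write $t_e=1+2kK\omega_e$, and call $e$ heavy if $\omega_e=1$. Let $v=e_1+\dots+e_m$ and $H(x)=x\cdot v$. The level sets of $H$ are the layers. An edge $e=\langle x,x+e_i\rangle$ is vertical if $i\le m$ and horizontal otherwise, and $\nabla_eu=u(x+e_i)-u(x)$. The cost of a gradient $g$ on $e$ is
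$$J_e(g)=\frac{t_e|g|-g\ind_{i\le m}}{2k}=b_e|g|+\frac{g_-}{k}\ind_{i\le m}\,,\qquad b_e=K\omega_e+\frac{\ind_{i>m}}{2k}\,.$$
We call the term $g_-/k$ the overhang cost. We also write $J_e=L_e+KM_e$ with $M_e(g)=\omega_e|g|$. The sum of the $b_e$ around a vertex is bounded in $L^2$, uniformly in $k$.

Let $N(x)$ be the number of heavy vertical edges that reach $x$ from below, minus the number of those that leave $x$ upwards. The \emph{class} of $x$ is $c(x)=\med(-2,N(x),2)$. The probabilities $P_c$ of the classes satisfy
$$\beta:=P_{\pm1}=\eta+O(\eta^2)\,,\qquad\alpha:=P_{\pm2}=\eta^2/2+O(\eta^3)\,.$$
We use two elementary facts repeatedly.

\smallskip
(F1) If $u$ is built from $u_1,\dots,u_j$ by maxima, minima and addition of constants, then $\nabla_eu$ is a convex combination of the $\nabla_eu_i$. To see this, interpolate the $u_i$ linearly along $e$: the weight of $u_i$ is the length on which it is selected. In particular the truncation $u^{[R]}=\med(H-R,u,H+R)$ increases the cost of $e$ by at most $b_e$, and only if $|u-H|>R$ at an endpoint.

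\smallskip
(F2) The variables $N(x)$ of one layer are independent. Their empirical law on $k/4$ or more vertices is therefore within $o(1)$ of its mean. Let $u-H$ be stationary and bounded by a constant, with class means $\phi(c)=\E[u(x)-H(x)\mid c(x)=c]$. Then, on average over $k/4$ or more directions of the same kind for $e=\langle x,x'\rangle$,
$$\E[\nabla_eu\,;\,c(x)=c,\,c(x')=c']=P_cP_{c'}\big(\nabla_eH+\phi(c')-\phi(c)\big)+o(1)\,.$$
The same holds with $N$ in place of the class.

\smallskip
Let $X_t$ be an independent simple random walk on the horizontal lattice $\sZ^k$, with law $p_t$. For every $a$,
\begin{equation}\label{heat}
\max p_t\le(kt)^{-a}\quad\text{once $k$ and $t$ exceed a constant depending on $a$.}
\end{equation}
Indeed, counting closed paths gives $\max p_t\le(s/k)^s$ for $t\geq2s$. Projecting on $2s$ coordinates gives $\max p_t\le C_s(k/t)^s$. Together these give $C_s(kt)^{-s/3}$.

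Finally we need Marton's conditional transportation inequality, see \cite{Marton} or \cite[Chapter 8]{BLM}. Applied to the conditional law of $\omega$ given $Y$, it reads as follows.

\begin{prop}\label{marton}
Let $(\omega_e)$ be a finite family of independent variables, and let $Y$ be a discrete variable of entropy $\mathrm{Ent}(Y)$, all defined on $(\Omega,\mathcal F,\Prb)$. On an extension of this space there is a copy $\omega'$ of $\omega$, independent of $Y$, such that $\sum_e\E[\Prb(\omega_e\neq\omega'_e\mid\mathcal F)^2]\le2\,\mathrm{Ent}(Y)$.
\end{prop}

For stationary fields we apply this in a large box, translate the box at random and take a limit in law. This gives a stationary coupling, with both sides counted per fundamental domain.

\section{A stationary problem}\label{s3}

\subsection{Potentials and surfaces}

Additional randomness is allowed in the following definitions. A \emph{potential} is a random function $u:\sZ^d\to\sR$ such that $(\omega,u-H)$ is stationary and $\E|u(0)|<\infty$. Its cost is $J(u)=\E\sum_eJ_e(\nabla_eu)$, the sum being over the $d$ edges $\langle0,e_i\rangle$. We define $L(u)$ and $M(u)$ likewise.

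We write $\so$ for a sum over the vertices or edges modulo the group $\mathbb L=\{H=0\}$. A \emph{surface} is a random set $S\subset\sZ^d$ such that $(\omega,S)$ is $\mathbb L$-stationary and $\so\Prb(x\in S\triangle\{H\le0\})<\infty$. Its cost is $J(S)=\so\E J_e(\nabla_e\ind_{S^c})$. Note that
\begin{equation}\label{steps}
\so\Prb\big(\ind_S(x)\neq\ind_S(x+X_j)\big)\le2jJ(S)\,.
\end{equation}
The surface is bounded if $H$ is bounded by a constant on $S\triangle\{H\le0\}$. By truncation and Fatou's lemma, it is enough to prove our estimates for bounded surfaces.

If $u$ is a potential and $s$ is uniform in $[0,1]$, then $\{u<s\}$ is a surface with the same cost. Conversely, let $S$ be a bounded surface. Translate the whole system by $le_1$, and let $\mathbf P^l_\omega$ be its conditional law given that the translated environment is $\omega$. Set $\bM_\omega=\sum_{l\in\sZ}\mathbf P^l_\omega$. The mean $\bM_\omega$-measure of an event at the origin is then the sum $\so$ of its probabilities. Define
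\begin{equation}\label{ubar}
\bar u(x)=\sum_{l\geq0}\mathbf P^l_\omega(x\notin S)-\sum_{l<0}\mathbf P^l_\omega(x\in S)\,,\qquad D(x,x')=\bM_\omega(x\in S,\,x'\notin S)\,.
\end{equation}
Then $\bar u$ is a potential and $\bar u(x')-\bar u(x)=D(x,x')-D(x',x)$, so $J(\bar u)\le J(S)$. Potentials and surfaces thus have the same infimal cost $f=f(K)$. We call $\cE=J-f\geq0$ the \emph{excess}.

Say that two edges are adjacent if they lie on a common unit square. A finite component of the edge boundary $\partial S$ meets every square in an even number of edges, so it bounds a finite set. Deleting all these components gives the boundary of a surface $S'$, which we call \emph{clean}. The remaining edges keep their orientation, since an infinite component cannot enter one of these finite sets. Hence $\cE(S')\le\cE(S)$, the deleted edges cost at most $\cE(S)$, and
\begin{equation}\label{clean}
\so\Prb\big(\ind_{S\triangle S'}(x)\neq\ind_{S\triangle S'}(x+X_j)\big)\le2j\,\cE(S)\,.
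\end{equation}

\subsection{Decoupling}

Fix a class $c$ and a constant $\ep_0\in(0,1]$. Let $Q=\{x:c(x)=c\}$ and $q=\ind_Q+\ep_0$. The \emph{block} $\mu_{t,x}$ is the probability measure proportional to $p_t(\cdot-x)q(\cdot)$. We define
$$\chi_t(x)=\mu_{t,x}(S)\,,\qquad\Gamma_t(x)=\ind\{\chi_t(x)>1/2\}\,,$$
and call $\Gamma_t(x)$ the label of $x$.

\begin{lem}\label{dec}
Fix $a,\gamma'>0$. Let $k$ and $t$ exceed suitable constants, and set $\nu=(kt)^{-a}$. Let $S$ be a bounded clean surface with $J(S)\le2$. There is an $\mathbb L$-stationary extension carrying a copy $\omega'$ of $\omega$, and fields $(Y_t,Y_{2t})$ independent of $\omega'$, such that:

(i) $\so\E[a_e\ind\{\omega_e\neq\omega'_e\}]\le\nu(1+\so\E a_e)$ for all covariant local functions $a_e\in[0,1]$ of $S$. Replacing $\omega$ by $\omega'$ changes $J(S)$ by at most $\nu$.

(ii) $\so\Prb(|Y_s(x)-\chi_s(x)|>\gamma')\le\nu$ for $s\in\{t,2t\}$, whether $\chi_s$ is computed with $\omega$ or with $\omega'$.

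If $S$ is not clean, the same holds with $Y$ and (ii) restricted to the layer $0$.
\end{lem}

\begin{proof}
Let $\varrho=(kt)^{-a'}$ with $a'$ large. By \eqref{heat} we may assume that $\max p_t\le\varrho^2$. Select each line $x+\sZ e_1$ independently with probability $\varrho$. Call the line of $x$ poor if the selected lines have $p_s(\cdot-x)$-mass less than $\varrho/2$ for $s=t$ or $s=2t$. This has probability at most $2e^{-1/(8\varrho)}$. The \emph{sample} consists of the selected lines and of the lines within $2t$ horizontal steps of a poor line. Its density is at most $2\varrho$.

On a poor line set $Y_s=\chi_s$. Elsewhere define $Y_s$ like $\chi_s$, using only the selected lines. In that case $Y_s-\chi_s$ is a ratio. Its denominator is at least $\ep_0\varrho/2$, and its numerator is centered with variance at most $C\varrho^3\chi_s(1-\chi_s)$, given $(S,\omega)$. By \eqref{steps}, $\so\E\chi_s(1-\chi_s)\le Ct$. Chebyshev's inequality gives (ii) for $\omega$, even with $\gamma'/2$.

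We now bound the entropy of the trace of $S$ on the sample. This trace is determined by the edges of $\partial S$ that lie on sampled lines. In a large box, $\partial S$ becomes connected if we add a negligible number of edges along the sides, because $S$ is clean and bounded. List the sampled edges along a tour of a spanning tree, and encode the successive displacements. A displacement of length $r$ needs at most $Cd\log(2+r)\le Cd(\varrho^{-1/2}+\varrho^{1/2}r)$ bits. Since $\partial S$ has on average at most $m+4k$ edges per line, the entropy per line is at most $k^C\sqrt\varrho$.

Condition on the sample and on $\omega$ on the edges that touch it. Draw $\omega'$ afresh on these edges, and use Proposition \ref{marton} on the others. Then $\omega'$ is independent of everything that defines $Y$. The sample is independent of $S$, so (i) follows from the Cauchy--Schwarz inequality.

Finally, the two versions of $\chi_s(x)$ differ by at most
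$$C\sum_{z,z'}p_s(z-x)p_s(z'-x)\ind\{\ind_S(z)\neq\ind_S(z')\}\ind\{q(z)\neq q'(z)\}\,.$$
Summing over $x$ and using (i) and \eqref{steps}, we get (ii) for $\omega'$.
\end{proof}

When $d$ is fixed, a cruder operation suffices. Suppose that $|u-H|\le2h$. Partition the vertices periodically into cells of at least $h^{100}$ vertices, and attach to each cell a datum with at most $h^{20}$ values. Proposition \ref{marton} gives $\omega'$, independent of the data, that differs from $\omega$ with density at most $C_dh^{-45}$. We say that $\E[u\mid\omega']$, in the environment $\omega'$, is obtained by \emph{averaging out the data}. By convexity this does not increase $L$, and it increases $M$ by at most $C_dh^{-40}$ per vertex. Stationarity is restored by a random translation.

\subsection{Confinement}

Call $w\in\sZ^d$ \emph{balanced} if changing the signs of its first $m$ coordinates only permutes them. There is then a lattice symmetry $\mathfrak g$ that fixes the horizontal coordinates, preserves $x\cdot w$ and reverses $H$. We call $-u\circ\mathfrak g$ the reflection of $u$. The environment is reflected too, which changes the signs of the classes.

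A \emph{slab} is a set $\{a\le x\cdot w\le a'\}$ with $w$ balanced and $a'-a$ large. Its \emph{slices} are the level sets of $x\cdot w$. Each of its vertices has as many upward as downward edges in the slab. Potentials on a slab are only required to be stationary under the translations orthogonal to $w$, and their costs are summed over the slices. The whole space is the case $w=0$, with one slice. In the next lemma $C_d$ may depend on $w$.

\begin{lem}\label{conf}
Let $u$ be a potential on a slab with $n$ slices, and let $h\geq1$. There is a potential $u'$ with $|u'-H|\le h$ and $J(u')\le J(u)+C_dnh^{-20}$, such that $\E|u'-H|\le\E|u-H|$ on every slice.
\end{lem}

\begin{proof}
After truncating at a very large level, it is enough to pass from the bound $2h$ to the bound $h$, for $h$ large. Average $u$ with its reflection, so that $\E(u-H)=0$ on every slice. As cells, take cubes of side $\ell=\lfloor\sqrt h\rfloor$ in the lattice of horizontal vectors orthogonal to $w$, which has rank at least $k-1$. Average out the rounded means of $u-H$ on the cells.

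The new function, still called $u$, is such that $u-H$ has mean in $[-2,2]$ on every cell. For $s\geq h/2$, each of the sets $\{\pm(u-H)>s\}$ therefore fills at most $9/10$ of any cell. Let $V(s)$ be the sum over the slices of $\Prb(|u-H|>s)$. Truncation at level $s$ removes the horizontal cost of the higher level sets. By (F1) and the isoperimetric inequality in a cube,
$$J(u^{[s]})\le J(u)+C_dV(s)-\frac1{C_d\ell}\int_s^\infty V\,.$$
If the last two terms have a non-positive sum for some $s\in[h/2,h]$, we are done. Otherwise $\int_s^\infty V$ decays at rate $1/(C_d\ell)$ on this interval. Then $V(h)\le C_dne^{-\sqrt h/C_d}$, and we take $s=h$.
\end{proof}

\section{The mean-field estimate}\label{s4}

Let $o_c=\sum_{c'}P_{c'}\sgn(c-c')$ and $K_0=o_1=1-\eta+O(\eta^2)$. The quantity $R_N=K_0N-o_c$, where $c$ is the class corresponding to $N$, is odd in $N$. It vanishes for $|N|\le1$, and it is at least $2K_0-1$ for $N\geq2$. Set
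$$f_0=K_0\eta-\E[R_N;N\geq2]=\eta+O(\eta^2)\,,\qquad\tau_2=(2K_0-1)\alpha\,.$$
For $p\in[0,1/2]$, let $\pi_p-H$ be equal to $0$, $\mp p$, $\mp1/2$ on the classes $0$, $\pm1$, $\pm2$. This potential has no overhang. Summing the heavy edges by vertices, we find
\begin{equation}\label{pip}
J(\pi_p)=f_0+(K-K_0)M_p+o(1)\,,\qquad M_p:=\eta-2\beta p-\E[N;N\geq2]\,,
\end{equation}
and $M(\pi_p)=M_p+o(1)$.

Suppose that some vertices are declared \emph{bad}, by a covariant rule of probability $o(1)$ whose range does not depend on $k$. For a potential $u$, define
\begin{align*}
\sigma(u)={}&\frac1{2k}\sum_{x=\pm e_i,\ i>m}\E\big[(u(x)-u(0))_+\,;\ c(0)\le c(x)\text{ or $0$ is bad}\big]\\
&+\frac{\tau_2}{m\alpha^2}\sum_{i\le m}\E\big[(u(e_i)-u(0))_+\,;\ c(0)=-2,\ c(e_i)=2\big]\,.
\end{align*}
For a surface, $\sigma(S)$ is the corresponding sum $\so$ for $\ind_{S^c}$.

\begin{lem}\label{mf}
If $K=K_0$ and $J(S)\le2$, then $J(S)\geq f_0+\sigma(S)-o(1)$.
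\end{lem}

\begin{proof}
We first prove this for a potential with $|u-H|\le R$, where $R$ is fixed. The bad vertices then contribute $o(1)$, and we may assume that the overhang cost is bounded. On a horizontal edge $\langle x,x'\rangle$, the difference $|\nabla u|-\sgn(c(x)-c(x'))\nabla u$ dominates the remaining terms of $\sigma$ for this edge. On a heavy vertical edge we use $|\nabla u|\geq\nabla u$. Set $\phi_j=\E[u(0)\mid N(0)=j]$. By (F2), $J(u)$ minus the horizontal part of $\sigma(u)$ is at least
$$K_0\eta+\E[R_N\phi_N]-o(1)=f_0+\sum_{j\geq2}\Prb(N=j)R_j(1+\phi_j-\phi_{-j})-o(1)\,.$$
The mean of $(\nabla u)_-$ on a vertical edge is at most a constant times $k/m$. So (F2) gives $1+\phi_j-\phi_{-j}\geq-o(1)$ for each $j$. It also shows that the vertical part of $\sigma(u)$ is the last sum with $R_j$ replaced by $2K_0-1$, up to $o(1)$. This proves the claim.

Now let $S$ be a bounded surface. Let $J'$ be $J-\sigma$ plus the term $\tau_2g/(m\alpha^2)$ on every vertical edge. This term adds the constant $\tau_2/\alpha^2$ to the total, and it makes every edge cost non-negative and convex. Cleaning does not increase $J'$, so we may assume that $S$ is clean.

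Apply Lemma \ref{dec} with any class, $\ep_0=1$, $\gamma'=1/4$, and a fixed $t$ so large that $J'(S)$ changes by $o(1)$. Form $\bar u$ in the new environment; then $J'(\bar u)\le J'(S)+o(1)$. Let $b$ be the value of \eqref{ubar} at $x=0$ with $S$ replaced by $\{Y_t>1/2\}$. It is deterministic, because $Y$ is independent of $\omega'$. By \eqref{steps},
$$\E|\bar u(0)-b|\le\so\Prb\big(\ind_S(x)\neq\ind\{Y_t(x)>1/2\}\big)\le Ct\,.$$
By (F1), truncating $\bar u-b$ at level $R$ increases $J'$ by at most $C\sqrt{t/R}$. Apply the first part, and let $k$ and then $R$ tend to infinity.
\end{proof}

In particular $f(K_0)=f_0+o(1)$. \emph{Let $K_c$ be a maximizer of $f(K)-KM_{1/4}$ on $[1/2,2]$. This is the parameter of Theorem \ref{main}, and $K=K_c$ from now on unless otherwise stated.} By \eqref{pip} for $p=0$ and $p=1/2$, this function is at most its value at $K_0$ minus $\beta|K-K_0|/2$, up to $o(1)$. So $K_c=K_0+o(1)$, and Lemma \ref{mf} gives
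\begin{equation}\label{base}
f=f_0+o(1)\,,\qquad\sigma(S)\le\cE(S)+o(1)\quad\text{whenever }\cE(S)\le1\,.
\end{equation}

\section{Rigidity}\label{s5}

We show that a surface of small excess locally contains almost all or almost none of each class, up to a scale that diverges as the excess vanishes. The following construction amplifies rare defects. It is a Poissonian version of the tribes function of Ben-Or and Linial \cite{BL}.

\begin{lem}\label{tribes}
Let $S$ be a bounded surface, with $\bar u$ and $D$ as in \eqref{ubar}. Let $\Delta_1\in(0,2]$ and $b\in\sR$. Let $s$ be uniform in $[b,b+\Delta_1]$, and set $a_x=e^{(s-\bar u(x))/\Delta_1}$. There is a surface $\widetilde S$ with $\cE(\widetilde S)\le3\cE(S)/\Delta_1$ such that, given $\omega$ and $s$,
$$\Prb(x\notin\widetilde S)=e^{-a_x},\qquad\Prb(x\in\widetilde S,\,x'\notin\widetilde S)=e^{-a_{x'}}\Big(1-\exp\big(-a_x(1-e^{-D(x,x')/\Delta_1})\big)\Big).$$
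\end{lem}

\begin{proof}
Let $\lambda=1/\Delta_1$, and fix $\omega$ and $s$. Let $Z$ be the intersection of a Poisson family of sets with intensity $\lambda\sum_{l\geq l_0}\mathbf P^l_\omega$. For vertices far above the layer $l_0$,
$$\Prb(x\in Z)=e^{-\lambda(\bar u(x)-l_0)}\,,\qquad\Prb(x'\in Z\mid x\in Z)=e^{-\lambda D(x,x')}\,.$$
Let $\widetilde S_s$ be the union of a Poisson number, of mean $e^{\lambda(s-l_0)}$, of independent copies of $Z$. Its law on a finite set does not depend on $l_0$ once $l_0$ is low enough, so we let $l_0\to-\infty$. The two formulas follow.

By Frullani's formula, the integral of the second probability over $s\in\sR$ is
$$\lambda^{-1}\log\big(1+e^{\lambda(\bar u(x')-\bar u(x))}(1-e^{-\lambda D(x,x')})\big)\le D(x,x')\,.$$
Since $\widetilde S_{s+1}$ is a translate of $\widetilde S_s$ in law, this gives $\int_0^1J(\widetilde S_s)ds\le J(S)$. The function $s\mapsto\cE(\widetilde S_s)$ is non-negative and $1$-periodic, and the bound on the excess follows.
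\end{proof}

Let $c_0\in(0,1)$ be the absolute constant of \eqref{key} below. We fix $\gamma=c_0/100$, $\gamma'=\gamma/100$ and $\ep_0=\eta^2\gamma^3/10$. Then $\mu_{t,x}(Q^c)\le\gamma^3$ except with probability $e^{-k/C}$. For the class $c$, define $\iota_t=\so\Prb(x\in Q,\ \ind_S(x)\neq\Gamma_t(x))$ and
\begin{align*}
W_t={}&\so\Prb(\gamma\le\chi_t(x)\le1-\gamma)+\so\Prb(\Gamma_t(x)\neq\Gamma_{2t}(x))\\
&+\max_{j\le t}\so\Prb(\Gamma_t(x)\neq\Gamma_t(x+X_j))\,.
\end{align*}

\begin{prop}\label{rigid}
There are constants $B$, $t_0$, $C_0$ and a quantity $\epsilon=o(1)$ with the following property. For every class, every power of two $t\geq t_0$ and every surface with $C_0t^B\cE(S)<1$,
$$W_t\le C_0t^B\cE(S)+\epsilon/t\,,\qquad\iota_t\le2C_0t^B\cE(S)+2\epsilon\,.$$
\end{prop}

\begin{proof}
We choose $B$ in the inductive step. We then take a power of two $t_0$ from which Lemma \ref{dec} holds with $a=10B$. Finally we choose $C_0$ and $\epsilon\geq1/k$. Since $\iota_{2t}\le\iota_t+W_t$, only $W_t$ has to be treated inductively.

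\smallskip
\emph{Step (i): the scale $t_0$.} Call $x$ regular if two conditions hold. First, its blocks of scales $t_0$ and $2t_0$ give mass at most $\gamma^3$ to $Q^c$. Second, for each horizontal path of length $j\le5t_0$ from $x$, at least $k\alpha^{j+1}/2$ of its translates by $e_{m+1},\dots,e_d$ are contained in $Q$. The translates in the directions that the path does not use are disjoint, so $x$ is irregular with probability at most $k^Ce^{-k/C}$. Declare bad the vertices within distance $20t_0$ of an irregular one.

Suppose that $x$ is regular, and that $x$ and $x+X_j$ belong to $Q$ and are separated by $S$. Each of these translates gives a path in $Q$ between them, which must cross $\partial S$. If instead they are within distance $10t_0$ of an irregular vertex, the walk itself crosses $\partial S$ between two bad vertices. Averaging over the walk and the translate, the separated pairs of both kinds have total mass at most $C\sigma(S)$. Each of the events defining $W_{t_0}$ and $\iota_{t_0}$ forces a mass at least $1/C$ of such pairs. By \eqref{base}, $W_{t_0}+\iota_{t_0}\le C\cE(S)+o(1)$, where $C$ depends on $t_0$. This determines $C_0$ and $\epsilon$.

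\smallskip
\emph{Step (ii): consequences of the induction hypothesis.} Assume the result at scale $t/2$. From now on $C$ does not depend on $B$, $t_0$ or $C_0$. For $j\le t$ and $t'\in\{t,2t\}$, consider
$$\mu=\tfrac12(\mu_{t,x}+\mu_{t',x+X_j})\,.$$
This is a mixture of blocks of scale $t/2$, with mixing weights at most $C$ times those of the walk. By the triangle and Markov inequalities, every surface satisfies
\begin{align}
\so\Prb\big(|\mu(S)-\Gamma_{t/2}(x)|>2\gamma\big)&\le CW_{t/2}\,,\label{ha}\\
\so\E\,\mu\big(Q\cap\{\ind_S\neq\Gamma_{t/2}(x)\}\big)&\le C(\iota_{t/2}+W_{t/2})\,.\label{hb}
\end{align}

\smallskip
\emph{Step (iii): amplification.} Apply to $(\omega,S)$ a uniformly random symmetry of $\sZ^k$; this changes neither $W_t$ nor $\cE(S)$. Then clean $S$ and apply Lemma \ref{dec}. Until the end of Step (iv) we work with the clean surface in the new environment, which we call $\omega$. Let $\widehat\Gamma=\ind\{Y_t(0)>1/2\}$. For $z$ in the layer $0$, set
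$$\Delta(z)=\bM_\omega(\ind_S(z)\neq\widehat\Gamma)\,,\qquad\mathrm{err}=\bM_\omega(|Y_t(0)-\chi_t(0)|>\gamma')\,.$$
As in the proof of Lemma \ref{mf}, there is a deterministic $b$ with $|\bar u(z)-b|\le\Delta(z)$. Let $\Delta^*$ be the least number such that $\mu_{t,0}(\Delta\le\Delta^*)\geq3/4$. Take $x=0$ in $\mu$, and let $\widetilde S$ be given by Lemma \ref{tribes}. We claim that, on the event $\{\Delta^*\le\Delta_1,\ \mathrm{err}\le\Delta_1/4\}$,
\begin{equation}\label{key}
\E\big[\mu(\widetilde S)\mu(\widetilde S^c)\mid\omega,X_j\big]\geq c_0\,\mu(\Delta\geq\Delta_1/2)\,.
\end{equation}

Let $\mathcal G=\{\Delta\le\Delta_1\}$, let $\Delta(z)\geq\Delta_1/2$, and put $D'(z')=D(z,z')+D(z',z)$. Outside the event that defines $\mathrm{err}$, the vertices of $\mathcal G$ that agree with $\widehat\Gamma$ have $\mu_{t,0}$-mass at least $1/5$. Hence
$$\int_{\mathcal G}D'\,d\mu_{t,0}\geq\frac{\Delta(z)-\mathrm{err}}5\geq\frac{\Delta(z)}{10}\,.$$
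Since $D'\le3\Delta(z)$ on $\mathcal G$, we have $D'(z')\geq\Delta_1/40$ for a set of $z'\in\mathcal G$ of mass at least $1/60$. For these vertices $a_{z'}\in[e^{-1},e^2]$. If $|\bar u(z)-\bar u(z')|\geq\Delta_1$, the first formula of Lemma \ref{tribes} shows that $\widetilde S$ separates $z$ from $z'$ with probability at least an absolute constant. Otherwise the second formula shows it. This proves \eqref{key}.

\smallskip
\emph{Step (iv): $\Delta$ is small.} With $C_1$ a large constant, set
$$\xi=C_0(t/2)^B(\cE(S)+\nu)\le2^{1-B}\,,\qquad\Delta_0=C_1\xi+\frac\epsilon{C_1t}\,,$$
where $\cE(S)$ is the original excess. We take $B$ large after $C_1$, so that $\Delta_0\le1$. For $\Delta_1\in[\Delta_0,2]$, the induction hypothesis applies to $\widetilde S$, because $C_0(t/2)^B\cE(\widetilde S)\le3\xi/\Delta_1\le3/C_1$. Moreover $\mathrm{err}\le\Delta_0/4$ with probability $1-o(1)$.

By \eqref{ha} and \eqref{hb}, $\E\int_Q\Delta\,d\mu_{t,0}\le C\xi+o(1)$. So $\Prb(\Delta^*>1)\le C\xi+o(1)$. If $\Delta_1/2<\Delta^*\le\Delta_1$, the right side of \eqref{key} for $\mu=\mu_{t,0}$ is at least $c_0/4$. Then $\mu(\widetilde S)\in[c_0/8,1-c_0/8]$ with conditional probability at least $c_0/8$. By \eqref{ha} for $\widetilde S$,
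$$\Prb(\Delta_1/2<\Delta^*\le\Delta_1,\ \mathrm{err}\le\Delta_0/4)\le C(\xi/\Delta_1+\epsilon/t)\,.$$
Sum this over $\Delta_1=2^i\Delta_0\le2$. Since $(\epsilon/t)\log(C_1t/\epsilon)=o(1)$, we get $\Prb(\Delta^*>\Delta_0)\le C/C_1+o(1)$.

Now use \eqref{key} with $\Delta_1=\Delta_0$ and a general $\mu$. By \eqref{hb}, its left side has mean at most $\gamma^3+C/C_1+o(1)$. For $C_1$ large, it follows that $\mu(\Delta\geq\Delta_0)\le\gamma/100$ with probability at least $9/10$. On this event, Markov's inequality gives
$$\bM_\omega\big(\mu(\ind_S\neq\widehat\Gamma)>\gamma/50\big)\le C\Delta_0\,.$$
By Lemma \ref{dec}(ii), with probability at least $3/4$ over $(\omega,X_j)$, the event that $Y_t(0)$ or $Y_{t'}(X_j)$ is at distance more than $\gamma/20$ from $\widehat\Gamma$ has $\bM_\omega$-measure at most $C\Delta_0$. This measure does not depend on $\omega$, since $Y$ is independent of the environment.

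We can therefore return to the original environment. For all $z$ in a set of $p_j$-measure at least $3/4$, the clean surface satisfies
\begin{equation}\label{quant}
\so\Prb\left(\begin{array}{c}\chi_t(x)\text{ and }\chi_{t'}(x+z)\text{ are not both within}\\ \gamma/10\text{ of the same element of }\{0,1\}\end{array}\right)\le C\Delta_0\,.
\end{equation}

\smallskip
\emph{Step (v): conclusion.} The case $j=0$ of \eqref{quant} bounds the first two terms of $W_t$ for the clean surface. For the third, let $\delta$ be the right side of \eqref{quant} and $w(z)=\so\Prb(\Gamma_t(x)\neq\Gamma_t(x+z))$. The function $w$ is even and subadditive, and $\Prb(w(X_j)>\delta)\le1/4$ for all $j\le t$. By the symmetrization, $w$ is constant on the unit vectors, so it is at most $\delta$ on them. Ottaviani's inequality gives $\Prb(\max_{j\le t}w(X_j)>2\delta)\le1/3$. The Markov property then gives $\Prb(\max_{j\le t}w(X_j)>3i\delta)\le3^{-i}$, as in Hoffmann-J{\o}rgensen's inequality. Hence $\E w(X_j)\le5\delta$.

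It remains to undo the cleaning. By \eqref{clean}, outside events of total mass $Ct\cE(S)$, the set $S\triangle S'$ has $\mu$-mass at most $\gamma/10$ or at least $1-\gamma/10$. The two values of $\chi$ are then, up to $\gamma/5$, both unchanged or both replaced by $1-\chi$. Thus the original surface satisfies
$$W_t\le C\Delta_0+Ct\cE(S)\,,$$
with $C$ independent of $C_1$. Taking $C_1$ large, and then $B$ large, closes the induction.
\end{proof}

\begin{cor}\label{med}
Let $u$ be a potential with $\cE(u)\le h^{-3/4}$. Let $T$ be the largest power of two below $h^{1/(2B)}$, and let $m^c(x)$ be the median of $u$ under the block $\mu_{T,x}$ of the class $c$. Then $\E|u(0)-m^{c(0)}(0)|=o(1)$ for $h$ large. Moreover $\E|m^c(z)-m^c(0)|\to0$ as $h\to\infty$, uniformly over $z\in2\sZ^k$ with $|z|\le T^{1/4}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{rigid} to $\{u<s\}$, with $s$ uniform in $[0,1]$. Then $\iota_T=\E[|u(0)-m^c(0)|;0\in Q]$, and $w(z)=\E|m^c(z)-m^c(0)|$. The set $\{w\le10W_T\}$ has $p_T$-measure at least $9/10$. For large $T$ it meets its translate by $z$, by the local limit theorem. So $w(z)\le20W_T$.
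\end{proof}

If also $|u-H|\le2h$, take as cells cubes of side $T^{1/5}$ in the cosets of $2\sZ^k$. They have more than $h^{100}$ vertices, since $k$ is large. As data, take the five numbers $m^c-H$ at a corner of each cell, rounded to precision $1/h$. After these data are averaged out, $u(x)-H(x)$ is within $o(1)$ in $L^1$ of a \emph{deterministic} function of $c(x)$. We call this operation \emph{purification}.

\section{Coexistence and optimal streams}\label{s6}

\subsection{A minimizer that contains both phases}

\begin{prop}\label{coex}
There is a potential $\pi$, which is a function of $\omega$, such that $J(\pi)=f$ and $\E|\pi(0)-\pi_{1/4}(0)|=o(1)$.
\end{prop}

\begin{proof}
By Lemma \ref{conf} there are potentials $u_\pm$ with $|u_\pm-H|\le h$ that are optimal up to $h^{-10}$ for $K=K_c\pm h^{-2}$. Their excess at $K_c$ is at most $Ch^{-2}$. By the definition of $K_c$, we have $M(u_+)\le M_{1/4}+h^{-8}$ and $M(u_-)\geq M_{1/4}-h^{-8}$. Take a convex combination whose $M$ is within $h^{-8}$ of $M_{1/4}$, purify it, and average it with its reflection. Call the result $u$.

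Up to errors that vanish as $h\to\infty$, these operations increase neither $L$ nor $M$. Since $L+KM\geq f$, they preserve both. Moreover $\E|u(0)-\phi(c(0))|=o(1)$ for a deterministic odd function $\phi$. By \eqref{base}, $\sigma(u)=o(1)$. So, up to $o(1)$, the function $\phi$ is non-increasing and $\phi(-2)\geq1/2$. The overhang cost is bounded, so also $\phi(-2)\le1/2+o(1)$. Thus $u$ is within $o(1)$ in $L^1$ of some $\pi_p$.

It follows that $L(u)\geq L(\pi_p)-o(1)$ and $M(u)\geq M_p-o(1)$. By \eqref{pip} and \eqref{base}, both are equalities up to $o(1)$. Hence $p=1/4+o(1)$. Let $h\to\infty$ along a subsequence, take a limit in law, use Fatou's lemma, and take the conditional expectation given $\omega$.
\end{proof}

Call a vertex \emph{exceptional} if $|\pi-\pi_{1/4}|$ exceeds there a threshold that tends to $0$ slowly with $k$. This has probability $o(1)$. The terms $b_e|\nabla\pi|$ on the edges with no exceptional endpoint already add up to $f-o(1)$. Therefore
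\begin{equation}\label{ui}
\begin{array}{c}\text{the overhang cost of $\pi$ is $o(1)$, and so is}\\ \text{its cost on the edges with an exceptional endpoint.}\end{array}
\end{equation}

\subsection{The cost of a wall}

Let $I_+=\{1,\dots,m/2\}$ and $I_-=\{m/2+1,\dots,m\}$. For $c\in\{-1,0,1\}$, let $\tau_c=P_c^2$ and let $Z$ be uniform in $\{e_{m+1},\dots,e_d\}$. For $c=2$, let $Z=e_i-e_j$ with $i\in I_+$ and $j\in I_-$ uniform; $\tau_2$ was defined in section \ref{s4}. For $\ell$ a power of two, let $t=t(\ell)$ be the largest power of two below $\ell^{1/(2B)}$, and set
$$\Pi_\ell(S)=\Prb(\Gamma_t(0)=1,\ \Gamma_t(\ell Z)=0)\,,\qquad\kappa_\ell=\ell^{-1/(10B)}\,.$$

\begin{prop}\label{tension}
For every $\delta>0$ there is $\ell_0$ such that, for $k$ large, all $\ell\geq\ell_0$ and all surfaces,
$$(\tau_c-\delta)\,\Pi_\ell(S)\le\ell\,\cE(S)+\kappa_\ell\,.$$
\end{prop}

\begin{proof}
We may always assume that $\ell\cE(S)\le1$.

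\smallskip
\emph{Step (i): the scale $\ell_0$.} Apply Lemma \ref{dec} to the layer $0$ at scale $t_0$, and work in the new environment. Let $p(x)=\Prb(x\in S\mid Y,\,c(x)=c)$ on this layer. Since $Y$ is independent of the environment, (F2) can be used conditionally on $Y$, with signs that depend on $Y$ and on the direction. For $|c|\le1$, the edges inside $Q$ give
\begin{equation}\label{onestep}
\tau_c\,\E(p(0)-p(Z))_+\le\sigma(S)+o(1)\,.
\end{equation}
For $c=2$, let $p'(x)=\Prb(x\in S\mid Y,\,c(x)=-2)$ on the layer $-1$. The bound on the overhang cost gives $\E(p(x+e_i)-p'(x))_+=o(1)$ on average over $i\le m$. Hence $\E(p(x+e_j)-p(x+e_i))_+\le\E p'-\E p+o(1)$ on average over $i$ and $j$. The vertical part of $\sigma(S)$ is at least $\tau_2(\E p'-\E p)-o(1)$, so \eqref{onestep} holds again.

By Proposition \ref{rigid}, $\E|p(0)-\Gamma_{t(\ell_0)}(0)|\le C\sqrt{\ell_0}\,\cE(S)+o(1)$. Adding \eqref{onestep} along $\ell_0$ steps and using \eqref{base}, we get
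$$\tau_c\Pi_{\ell_0}\le(\ell_0+C\sqrt{\ell_0})\cE(S)+o(1)\,.$$
For $\ell_0$ large, this is the claim at scale $\ell_0$ with $\delta/2$.

\smallskip
\emph{Step (ii): from $\ell$ to $2\ell$.} Suppose that the inequality holds at scale $\ell$ with a constant $\tau\le1$, and write $\kappa=\kappa_\ell$. Changing the scale of the labels costs at most $C\kappa^5$, by Proposition \ref{rigid}. So the triangle inequality gives, for every surface,
\begin{equation}\label{double}
\tau\,\Pi_{2\ell}\le2\ell\,\cE+3\kappa\,.
\end{equation}
We show that $3\kappa$ can be replaced by $C\kappa^{13/12}\le\kappa_{2\ell}$ if $\tau$ is lowered by $C\kappa^{1/12}$. These losses add up to less than $\delta/2$ when $\ell_0$ is large. The claim is clear if $\Pi:=\Pi_{2\ell}(S)\geq\sqrt\kappa$, so assume that $\Pi<\sqrt\kappa$.

Permute at random the horizontal coordinates, those of $I_+$ and those of $I_-$. The probability that defines $\Pi$ is then the same for every value of $Z$. Apply Lemma \ref{dec} to the layer $0$ at scale $t(2\ell)$. Take $R=\lfloor\kappa^{-1/4}\rfloor$ copies of $(S,Y)$, conditionally independent given the new environment. Their fields $Y$ are then independent.

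Let $S^{(j)}$ be the set of vertices that belong to at least $j$ copies. These sets are obtained by at most $R^2$ replacements of two sets by their union and their intersection. Such a replacement does not increase the total excess. It acts on the two labels at a vertex as maximum and minimum, unless one of the two values of $\chi$ lies in $[\gamma,1-\gamma]$. Every set that occurs has excess at most $R(\cE(S)+\nu)$. By Proposition \ref{rigid}, except with probability $C\kappa^4$, the labels of the $S^{(j)}$ at $0$ and at $2\ell Z$ are the sorted values of the $R$ variables $\ind\{Y_t>1/2\}$ there.

Let $\bar p=\Prb(Y_t(0)>1/2)$. Consider the event that exactly one copy has the values $(1,0)$ at these two vertices, that each other copy has equal values, and that the number of ones at $0$ is within $R^{2/3}$ of $R\bar p$. By Chebyshev's inequality, it shows that
$$\sum_{|j-R\bar p|\le R^{2/3}}\Pi_{2\ell}(S^{(j)})\geq R\,\Pi\,(1-2R\Pi-CR^{-1/3})-C\kappa^4\,.$$
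Apply \eqref{double} to these at most $3R^{2/3}$ surfaces, whose excesses add up to at most $R(\cE(S)+\nu)$. Dividing by $R$ gives the claim.
\end{proof}

\subsection{Streams with prescribed currents}

A \emph{stream} is a family $(F_e)$ that satisfies the node law and $F_eg\le J_e(g)$ for all $g$. The \emph{slack} of $g$ on $e$ is $J_e(g)-F_eg\geq0$. We use the following form of the max-flow min-cut theorem. Let $j_e$ be stationary, non-negative, sublinear and uniformly Lipschitz, and let $\lambda$ be a linear function on $\sZ^d$. Then
\begin{equation}\label{dual}
\max_F\E\sum_eF_e\nabla_e\lambda=\inf_\xi\E\sum_ej_e(\nabla_e(\lambda+\xi))\,.
\end{equation}
The sums are over the edges $\langle0,e_i\rangle$. The maximum is over the stationary $F$ that satisfy the node law and $F_eg\le j_e(g)$, and the infimum is over the bounded stationary $\xi$. This is the minimax theorem: the constraints on the $F_e$ define a weakly compact convex set, and the node law means orthogonality to all $\nabla\xi$.

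With $\lambda=H$ we obtain a stationary stream of value $f$, which we call optimal. By summation by parts, the excess of a potential or of a surface equals its total slack for any optimal stream. In particular $\pi$ has no slack, and neither has a non-decreasing function of $\pi$.

The slack of $\pi_{1/4}$ is $o(1)$. Its non-zero gradients have modulus at least $1/4$. Its vertical gradient vanishes only on the edges that go from class $-2$ up to class $2$. Call $b_e-F_e\geq0$ the \emph{backflow} of a vertical edge. We obtain the following properties of every optimal stream, the errors being measured in $L^1$ after summing over the edges at a vertex.

\smallskip
(S1) Up to $o(1)$, a horizontal edge between different classes carries $1/(2k)$, from the higher class to the lower one.

\smallskip
(S2) Up to $o(1)$, the backflow is carried by the edges from class $-2$ up to class $2$. The total backflow at $x$ is at most $K|N(x)|+1$ up to $o(1)$. It equals $\ind\{|c(x)|=2\}$ up to $O(\eta^3)$.

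\smallskip
The last two claims follow from the node law. At a vertex of class $2$, the backflow is $KN$ minus the horizontal outflow, and this outflow is $1+O(\eta^2)$ by (S1). Also $\E[|N|;|N|\geq3]=O(\eta^3)$. By (S2), the sum of the $|F_e|$ around a vertex has expectation $o(1)$ on any event of probability $o(1)$.

We now fix the balanced vector $w$ and set $y(x)=x\cdot w$. We take $w_i=\pm3$ for $i\in I_\pm$. The horizontal coordinates of $w$ equal $2$, $4$ and $6$, in the proportions
$$\theta_2=3/8\,,\qquad\theta_4=1/4\,,\qquad\theta_6=3/8\,.$$
Their mean is $4$, and $y\equiv H$ modulo $2$.

\begin{prop}\label{streams}
Let $j_0,j_1\in[-1,1]$. There is a stream, stationary under the translations that preserve the parity of $H$, for which $\pi$ has no slack, which satisfies (S1) and (S2), and such that:

(S3) Up to $o(1)$, the horizontal edges inside the class $0$ carry nothing, and those inside the class $\pm1$ in a layer of parity $i$ carry $\pm j_i/(2k)$.

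(S4) Up to $O(\eta^3)$, the backflow is carried by the edges that join an odd slice $y$ to the slice $y+3$.
\end{prop}

\begin{proof}
Fix an optimal stream $F$. For $c\in\{-1,0,1,2\}$ and $l\in\sZ$, let $\cQ_{c,l}=\{|\pi-l+c/4|<1/8\}$. Up to exceptional vertices, this is the class $c$ of the layer $l$, together with the class $-2$ of the layer $l-1$ when $c=2$.

Fix $c$. Let $j_e$ be the slack of $F$ if both endpoints of $e$ lie in the same $\cQ_{c,l}$, and $0$ otherwise. Apply \eqref{dual} with $\lambda=\pm y$. Let $a_\pm$ be the two values, and let $F^\pm$ be $F$ plus the two maximizers. Since each $\cQ_{c,l}$ has bounded $\pi$-height, the maximizers have zero mean vertical flux: they are orthogonal to the gradient of $H-l(x)$, where $l(x)=\lfloor\pi(x)+c/4+1/2\rfloor$. So $F^\pm$ are optimal.

Let $\xi_\pm$ be almost minimizers in \eqref{dual}, and let $s$ be uniform in $[0,12\ell]$. Consider the surface
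$$S=\{\pi\le-c/4-1/8\}\cup\Big(\cQ_{c,0}\cap\bigcup_{r\in s+12\ell\sZ}\{y-\xi_->r,\ y+\xi_+<r+6\ell\}\Big)\,.$$
An edge of $\partial S$ that is not inside $\cQ_{c,0}$ is crossed in the direction of increasing $\pi$, so it has no slack. Hence $12\ell\,\cE(S)$ exceeds $a_++a_-$ by as little as we wish. For large $\ell$ the labels follow the stripes with probability $1-o(1)$, so $\Pi_\ell(S)\geq\E[Z\cdot w]/12-o(1)$. Proposition \ref{tension} gives
\begin{equation}\label{current}
\E\sum_e(F^+_e-F^-_e)\nabla_ey=a_++a_-\geq\tau_c\,\E[Z\cdot w]-o(1)\,.
\end{equation}

Let $|c|\le1$. Up to $o(1)$, only the horizontal edges inside the class $c$ contribute to \eqref{current}. They contribute at most $4P_c^2+o(1)$, which is the right side. So $F^\pm=\pm1/(2k)$ on these edges, up to $o(1)$.

Let $c=2$. The horizontal edges contribute $O(\eta^4)$, and the right side is $6\alpha-O(\eta^3)$. By (S2), each of $F^\pm$ has mean backflow $\alpha+O(\eta^3)$ per vertex. So the backflow of $F^\pm$ uses only the directions $I_\mp$, up to $O(\eta^3)$.

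The sets $\cQ_{c,l}$ are disjoint, and the restriction of $F^\pm-F$ to one of them satisfies the node law. We may thus use a different convex combination of $F^+$ and $F^-$ in each of them. A suitable choice, depending on $c$ and on the parity of $l$, gives (S3) and (S4).
\end{proof}

\section{Selection of the phase in a slab}\label{s7}

We work in the slab $\{0\le y\le n\}$, where classes are computed from the edges of the slab. For a potential $u$, let $\phi_y(c)$ be the class means of $u-H$ in the slice $y$, and set
$$p_y=\tfrac12(\phi_y(-1)-\phi_y(1))\,,\qquad r_y=\tfrac12(\phi_y(-2)-\phi_y(2))\,.$$
The optimal values $(p^0,r^0)$ will be the following.
\begin{itemize}
\item If $n$ is even, $p^0=r^0$ is the indicator of the odd slices.
\item If $n$ is odd, $p^0$ is the indicator of $\{1,3,5,n-5,n-3,n-1\}$, and $r^0$ is the indicator of $\{1,3,5\}\cup\{10,12,\dots,n-1\}$.
\end{itemize}
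Let $\rho_0-H$ be equal to $0$, $\mp p^0_y$, $\mp r^0_y$ on the classes $0$, $\pm1$, $\pm2$. It has no overhang, because no two slices where $r^0=1$ differ by $3$.

\begin{prop}\label{slab}
For $n$ large, there is a potential $\rho$ on the slab with $\E|\rho-\rho_0|=o(1)$ on every slice, $J(\rho)\le n$, and the following property. Let $u$ satisfy $|u-\rho|\le3$ and $J(u)\le J(\rho)+\eta^3$. If $n$ is even, the mean of $p_y$ over the odd slices is at least $1-O(\eta)$. If $n$ is odd, the mean of $p_y$ over all slices is at most $O(\eta)$.
\end{prop}

\begin{proof}
Let $\mathrm d(y)=\min(y,n-y)$. Call a slice \emph{near} if $\mathrm d(y)\le20$. Call an edge near if both its endpoints are, and far otherwise. Fix $y_*\in[50,n-50]$. On the far edges we use a family $F$ made of two streams of Proposition \ref{streams}. The first is used on the edges whose smaller $y$-coordinate is less than $y_*$, and the second on the others. Their currents are chosen in Step (iv). The two streams differ only inside the sets $\cQ_{\pm1,l}$.

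\smallskip
\emph{Step (i): the competitor.} There is a non-decreasing $4$-Lipschitz function $\vartheta$, with $\vartheta(s+2)=\vartheta(s)+2$, such that $\vartheta(\pi_{1/4})=\rho_0$ where $\mathrm d(y)\geq10$. Let $\widetilde\pi=\vartheta(\pi)$, which has no slack. Set $a=\mathrm d(y)/3-10$ and
$$\rho^+=\max(\rho_0,H+a)\,,\qquad\rho^-=\min(\rho_0,H-a)\,,$$
$$\rho=\med\big(\widetilde\pi-2,\ \med(\rho^-,\widetilde\pi,\rho^+),\ \widetilde\pi+2\big)\,.$$
We have $|\rho-\widetilde\pi|\le2$, and $\rho-\rho_0=o(1)$ at the vertices that are not exceptional. So $\E|\rho-\rho_0|=o(1)$.

The functions $\rho^\pm$ have gradients bounded by $2$ and no overhang. By (F1) and \eqref{ui}, the cost of $\rho$ on the near edges is that of $\rho_0$, up to $o(1)$. For the same reason, the slack of $\rho$ on the far edges within distance $50$ of the boundary is $o(1)$.

On any other edge, the slack is at most $2(b_e+|F_e|)$ times the weight of $\rho^\pm$ in (F1). At a point of such an edge, $\rho^\pm$ can be selected only if $2\le a\le|\widetilde\pi-H|\le a+2$. For given values of $\widetilde\pi-H$, this requires an exceptional endpoint, and it happens for a bounded number of $y$. By stationarity, the total slack of $\rho$ on the far edges is $o(1)$, uniformly in $n$. The same argument, applied to the costs, gives $J(\rho)\le n$.

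\smallskip
\emph{Step (ii): reduction to a finite problem.} By Step (i),
$$J(u)-J(\rho)\geq\sum_{e\text{ near}}\E[J_e(\nabla u)-J_e(\nabla\rho_0)]+\sum_{e\text{ far}}\E[F_e\nabla(u-\rho)]-o(1)\,.$$
Sum the second term by parts. By the node law, only the near slices and six slices next to $y_*$ remain. On this bounded number of slices we can replace $u$ by $u^{[5]}$, $\rho$ by $\rho_0$, and the sums of $F$ at a vertex by the values given by (S1)--(S4). The error is $O(\eta^3)$.

All terms other than the overhang cost of the near edges are now bounded, so this cost is bounded too. By (F2), we have $|\phi_y(c)-\phi_{y+3}(c')|\le1+o(1)$ for near slices. Therefore
\begin{equation}\label{hard}
\max(|p_y|,|r_y|)+\max(|p_{y+3}|,|r_{y+3}|)\le1+o(1)\,.
\end{equation}
Drop the overhang cost, and use $|\nabla u|\geq\nabla u$ on the heavy vertical edges and (F2) on the horizontal ones. This gives a lower bound that is a convex function of the $\phi_y(c)$, invariant under $\phi_y(c)\mapsto-\phi_y(-c)$. So we may replace $\phi_y$ by its odd part.

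Let $\lambda_y$ be the proportion of the vertical edges that are present at the slice $y$. Let $\zeta_y$ be the proportion of the horizontal directions in which an edge is missing. Thus $\lambda_y=1/2$ if $\mathrm d(y)\le2$, and $\lambda_y=1$ otherwise. Also $\zeta_y=1,1,\frac58,\frac58,\frac38,\frac38$ for $\mathrm d(y)=0,\dots,5$, and $\zeta_y=0$ otherwise. The class probabilities are $\beta_y=\lambda_y\eta+O(\eta^2)$ and $\alpha_y=\lambda_y^2\eta^2/2+O(\eta^3)$. Up to additive constants and $O(\eta^3)$, the contributions are as follows.
\begin{itemize}
\item The heavy edges at the slice $y$ give $-2K\beta_yp_y-4K\alpha_yr_y$.
\item The horizontal edges between $y$ and $y'=y+i$, for $i\in\{2,4,6\}$, give at least
$$\theta_i\big[\beta_yp_y+\beta_{y'}p_{y'}+\alpha_yr_y+\alpha_{y'}r_{y'}+\eta^2\lambda_y\lambda_{y'}(D_{yy'}-p_y-p_{y'})\big]\,.$$
Here $D_{yy'}=|p_y-p_{y'}|$ for near edges, and $D_{yy'}=j(p_y-p_{y'})$ for far edges with current $j$. On near edges the pairs of classes $(\pm1,0)$ really give $|p_y|$ in place of $p_y$. So we may add $\eta(p_7)_-+\eta(p_{n-7})_-$.
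\item The backflow between $y$ and $y+3$ gives $\eta^2(r_y+r_{y+3})$, when $y$ is odd and these edges are far.
\end{itemize}
These bounds are equalities for $\rho_0$. Since $K=1-\eta+O(\eta^2)$, we obtain
\begin{equation}\label{psi}
\eta^3\geq J(u)-J(\rho)\geq\eta^2\big(\Psi(p,r)-\Psi(p^0,r^0)\big)-O(\eta^3)\,,
\end{equation}
where
\begin{align*}
\Psi={}&\frac{(p_7)_-+(p_{n-7})_-}\eta-\sum_y\frac{\zeta_y\beta_y}{\eta^2}p_y+\sum_y2\lambda_yp_y+\sum_{y'=y+i}\theta_i\lambda_y\lambda_{y'}(D_{yy'}-p_y-p_{y'})\\
&-\sum_y\lambda_y^2\Big(1+\frac{\zeta_y}2\Big)r_y+\sum_{y\text{ odd},\ \{y,y+3\}\text{ far}}(r_y+r_{y+3})\,.
\end{align*}
We have written these sums over the whole slab. This adds no error, because the coefficients cancel exactly on the slices that were eliminated by the node law. For the same reason the $o(1)$ in \eqref{hard} can be ignored.

\smallskip
\emph{Step (iii): the first slices and the variables $r$.} The terms of order $1/\eta$ at the left end are
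$$\frac1\eta\Big((p_7)_--\tfrac12p_0-\tfrac58p_3-\tfrac12p_1-\tfrac38p_4-\tfrac5{16}p_2-\tfrac38p_5\Big)\,.$$
By \eqref{hard}, they exceed their value at $p^0$ by at least $\delta/(16\eta)$, where
$$\delta=(1-p_1)+(1-p_3)+(1-p_5)+(p_7)_-\,.$$
Moreover $|p_y|,|r_y|\le\delta$ for $y\in\{0,2,4,6,8\}$. The rest of $\Psi$ is $O(1)$-Lipschitz in each variable. For small $\eta$, we therefore do not increase $\Psi$ by imposing
$$p_1=p_3=p_5=1\,,\qquad p_7\geq0\,,\qquad p_y=r_y=0\quad\text{for }y\in\{0,2,4,6,8\}\,,$$
and the mirror conditions at the right end.

The variables $r_y$ that remain in $\Psi$ have negative coefficients. Some of them form pairs $\{y,y+3\}$ with $y\geq7$ odd, both coefficients equal to $-1$, and $r^0_y+r^0_{y+3}=1$. The others have $r^0_y=1$. By \eqref{hard}, $r^0$ minimizes this part of $\Psi$.

\smallskip
\emph{Step (iv): the variables $p$.} Up to a constant, what is left of $\Psi$ is $\cT_0+\cT_1$, where $\cT_s$ is the part of
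$$\sum_{y'=y+i}\theta_iD_{yy'}+\tfrac38(p_7+p_{n-7})$$
that involves the slices of parity $s$. The term $\frac38p_7$ comes from the pair $\{1,7\}$, for which $\lambda_1\lambda_7=1/2$. Let $\cP_s$ be the sum of $\theta_ip_{y'}$ over the pairs of parity $s$ with $y<y_*\le y'$. Its weights add up to $\theta_2+2\theta_4+3\theta_6=2$. The sums of $\theta_i(p_y-p_{y'})$ telescope. Over $y<y_*$ they give $2p_{\rm left}-\cP_s$, and over $y\geq y_*$ they give $\cP_s-2p_{\rm right}$, where $p_{\rm left},p_{\rm right}\in\{0,1\}$ are the imposed values at the two ends.

\emph{Let $n$ be even.} On the even slices take both currents equal to $0$. Then $\cT_0(p)\geq0=\cT_0(p^0)$. On the odd slices take the current $1/2$ on the left and $-1/2$ on the right. On the near pairs $\{1,7\}$, $\{3,7\}$, $\{5,7\}$, the term $D$ exceeds its linear version by $\frac12(1-p_7)$, and these pairs have total weight $1$. Hence
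$$\cT_1(p)-\cT_1(p^0)\geq2-\cP_1+\big(\tfrac12-\tfrac38\big)(2-p_7-p_{n-7})\geq2-\cP_1\,.$$
By \eqref{psi}, $\cP_1\geq2-O(\eta)$.

\emph{Let $n$ be odd.} On the odd slices we have $p_{\rm left}=1$, $p_{\rm right}=0$ and $\cT_1(p^0)=2$. Take the current $7/8$ on the left and $1$ on the right. Use $|x|\geq\frac78x+\frac18x$ on the pairs that join $\{1,3,5\}$ to $\{7,9,11\}$, and $|x|\geq\frac78x+x_-$ on $\{7,9\}$ and $\{7,11\}$. This gives
\begin{align*}
\cT_1(p)\geq{}&\tfrac78(2-\cP_1)+\cP_1+\tfrac18\big(2-p_7-\tfrac58p_9-\tfrac38p_{11}\big)+\tfrac38p_7\\
&+\tfrac38(p_9-p_7)_++\tfrac14(p_{11}-p_7)_+\ \geq\ 2+\tfrac18\cP_1\,,
\end{align*}
because $p_7\geq0$. On the even slices, the currents $-1$ and $-7/8$ give in the same way $\cT_0(p)\geq\cT_0(p^0)+\frac18\cP_0$. By \eqref{psi}, $\cP_0+\cP_1\le O(\eta)$.

In both cases, averaging over $y_*$ ends the proof.
\end{proof}

\section{From slabs to cylinders}\label{s8}

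Let $a_0=v,a_1,\dots,a_{m-1}$ be the rows of a Hadamard matrix, ordered so that $w=3a_1+w''$ with $w''$ horizontal. Let $w^1,\dots,w^{d-2}$ be the following vectors: $a_2,\dots,a_{m-1}$, then $|w''|^2a_1-3mw''$, and then $k-1$ pairwise orthogonal horizontal integer vectors orthogonal to $w''$. They are balanced, and together with $v$ and $w$ they form an orthogonal basis. For $\Lambda$ large, depending on $d$, we set
$$A=\{x\in v^\perp:\ 0\le x\cdot w\le1,\ |x\cdot w^j|\le\Lambda\text{ for all }j\}\,.$$
Let $\cD$ be the set of vertices of $nA+\sR v$, and $h=\lfloor n^{1/4}\rfloor$. The cylinder is $\cD\cap\{0\le H\le h\}$, and its bottom and top are its two extreme layers. We call \emph{lateral} the faces normal to the $w^j$.

In $\cD$ we consider random functions $u$ such that the law of $(\omega,u-H)$ is invariant under translation by $v$. Vertices, edges and costs are counted modulo $v$ and divided by $m$. We write $J^{\cD}$, $L^{\cD}$, $M^{\cD}$ for the costs. The number of vertices of $\cD$ is then $\mathsf V\sim\cH^{d-1}(nA)/k$. A quantity is \emph{negligible} if it is at most $C_d\Lambda^{d-3}n^{d-2}$ for large $n$, with $C_d$ independent of $\Lambda$.

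For a cutset $E$, let $M(E)$ be its number of heavy edges, and let $L(E)=(|E|-\mathsf E)/(2k)$. Here $\mathsf E\sim m\mathsf V$ is the number of vertical edges of $\cD$.

\begin{prop}\label{cylinder}
Let $|K-K_c|\le\eta^4/n$, and let $E$ be a minimal cutset for $K$. For $\Lambda$ large and then $n$ large, $\E L(E)\geq(\eta-O(\eta^2))\mathsf V$ if $n$ is even, and $\E M(E)\geq(\eta-O(\eta^2))\mathsf V$ if $n$ is odd.
\end{prop}

\begin{proof}
The lateral faces are small, but we do not know that their effect on the cost is negligible. We make it cancel by reusing the parts of the minimizer that are close to them. In Steps (i) to (iv), costs are computed with the parameter $K$.

\smallskip
\emph{Step (i): a function on $\cD$.} Write $E=\partial S$, where $S$ contains everything below the bottom. Let $S_l$ be the corresponding set for the cylinder translated by $lv$, and set
$$u=m\sum_{l\geq0}\ind_{S_l^c}-m\sum_{l<0}\ind_{S_l}\,.$$
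Then $|u-H|\le2h$. A vertex has as many upward as downward edges unless it is close to two faces. So, for functions within $2h$ of $H$, the sum of the vertical gradients is $\mathsf E$ up to a negligible error. Up to negligible errors, we thus have $L^{\cD}(u)\le\E L(E)$, $M^{\cD}(u)\le\E M(E)$, and
\begin{equation}\label{minimal}
J^{\cD}(u)\le J^{\cD}(u^*)\quad\text{whenever }|u^*-H|\le h/4\,.
\end{equation}
Indeed the sets $\{u^*<s\}$, for $s\in[h/2,h/2+m]$, define cutsets.

\smallskip
\emph{Step (ii): purification.} Consider a lattice cube of side $\lfloor\sqrt n\rfloor$ contained in $\cD$. Inside it, we may replace each $S_l$ by a level set of a potential given by Lemma \ref{conf}. By minimality, the cost of $u$ in the cube is at most $f+C_dh/\sqrt n$ per vertex. Tile the space with independent copies of $(\omega,u-H)$ on this cube, and translate at random. This gives a potential of excess at most $C_d/h$ at $K_c$, to which Corollary \ref{med} applies.

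The medians are local, so the corollary holds for $u$ itself, on average over the cube. We purify $u$ in $\cD$, using cells invariant under $v$ and ignoring those close to the boundary. The costs increase negligibly, and we obtain a function of $\omega$ of the form
$$\bar u(x)=H(x)+\phi_x(c(x))+\xi(x)\,.$$
Here $\phi$ is deterministic, and $\E|\xi|=o(1)$ on average over every such cube.

Let $\cI$ be the set of vertices of $\cD$ with $|x\cdot w^j|\le\Lambda n-r$ for all $j$. The lateral boundary of $\cI$ will be called the cut. Since the cost per vertex is bounded in the cubes, we can choose $r$ of order $\sqrt n$ such that, on average over the vertices within distance $C_d$ of the cut,
\begin{equation}\label{cut}
\E|\bar u(x)-H(x)-\phi_x(0)|+|\nabla\phi_x(0)|\le C_d\,.
\end{equation}
For the part of the cut that the cubes do not cover, the bound $2h$ is enough, as $h\sqrt n/n\to0$. For each lateral face, let $\cL$ be the set of vertices that violate only the corresponding inequality in the definition of $\cI$. The remaining vertices form the corners.

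\smallskip
\emph{Step (iii): making the pieces stationary.} Let $\sN$ be the largest number of vertices of $\cI$ in a slice; it is of order $(\Lambda n)^{d-2}$. Add the translates of $(\bar u-H)\ind_{\cI}$ by all the lattice vectors orthogonal to $w$, modulo $v$, and divide by $m\sN$. Then average over the reflection and over the permutations of $I_+$ and of $I_-$. This defines $U-H$ for a potential $U$ on $\{0\le y\le n\}$.

By convexity, $\sN J(U)$ is at most the cost of $\bar u$ in $\cI$, plus the contribution of the edges that cross the cut, plus a negligible term. Each edge that crosses the cut adds $\pm(\bar u-H)$ at its inner endpoint to the corresponding gradient, with the sign $+$ if it enters $\cI$. By \eqref{cut}, we may replace $\bar u-H$ by $\phi_x(0)$ at a negligible cost.

For horizontal edges, these deterministic terms cancel under the reflection. For vertical edges, they are averaged over all the edges between two slices $y$ and $y+3$. Modulo $v$, these edges split into cycles of length $m$ that use the directions of $I_+$ and of $I_-$ alternately. Each cycle enters $\cI$ as often as it leaves it. So what remains is bounded by the gradients in \eqref{cut}, and it is negligible. The same argument applies to $L$ and $M$ separately.

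We treat each $\cL$ similarly in the slab parallel to its face, using only translations and the reflection. The edges that leave $\cL$ inside this slab number at most a constant times $\sqrt n\,n^{d-3}$, so the bound $2h$ suffices for them. We obtain a potential $U_{\cL}$, with a normalizing number $\sN_{\cL}$. On the slices next to the cut, the deterministic part of $U_{\cL}-H$ cancels under the reflection, so $\E|U_{\cL}-H|\le C_d$ there. Altogether, up to a negligible error,
\begin{equation}\label{pieces}
\sN J(U)+\sum_{\cL}\sN_{\cL}J(U_{\cL})\le J^{\cD}(u)\,.
\end{equation}
In particular $J(U)\le n$. On average over $y$, the function $U-H$ is within $o(1)$ in $L^1$ of a deterministic odd function of the class, depending on $y$. Since the overhang cost is at most $n$, we have
\begin{equation}\label{tight}
\E(|U-H|-1)_+=o(1)\quad\text{on average over the slices.}
\end{equation}

\smallskip
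\emph{Step (iv): $U$ is almost optimal.} Let $V$ be a potential on $\{0\le y\le n\}$ with $\E|V-H|\le10$ on average over the slices. Apply Lemma \ref{conf} with the bound $h/4$ to $V$ and to every $U_{\cL}$. Let $u^*$ be equal to the results on $\cI$ and on the sets $\cL$, and to $H$ on the corners. The corners and the edges between different pieces have negligible cost. Compare \eqref{minimal} with \eqref{pieces}. The terms $J(U_{\cL})$ cancel, and we get
\begin{equation}\label{almost}
J(U)\le J(V)+C_d/\Lambda\,.
\end{equation}

\smallskip
\emph{Step (v): conclusion.} Let $\rho$ be given by Proposition \ref{slab}. Set $u'=\med(\rho-3,U,\rho+3)$ and $V=U+\rho-u'$. By (F1), $\nabla u'$ and $\nabla V$ are convex combinations of $\nabla U$ and $\nabla\rho$, with complementary weights. So $J(u')+J(V)\le J(U)+J(\rho)$. Since $V$ lies between $U$ and $\rho$, \eqref{almost} applies, and $J(u')\le J(\rho)+C_d/\Lambda$. Replacing $K$ by $K_c$ changes both sides by $O(\eta^4)$. For $\Lambda$ large, Proposition \ref{slab} therefore applies to $u'$. By \eqref{tight}, $\E|u'-U|=o(1)$ on average, so its conclusion holds for $U$.

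If $n$ is even, the horizontal edges between the classes $\pm1$ and $0$ give
$$L(U)\geq2\beta P_0\sum_{y\text{ odd}}p_y-o(1)n\geq(\eta-O(\eta^2))n\,.$$
If $n$ is odd, the heavy vertical edges give
$$M(U)\geq\sum_y(\eta-2\beta p_y)-O(\eta^2)n\geq(\eta-O(\eta^2))n\,.$$
Since $n\sN\sim\mathsf V$, the bounds on $L$ and $M$ from Steps (i) to (iii) end the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi(K)$ be the minimum of $L(E)+KM(E)$ over the cutsets, and let $\delta=\eta^4/n$. The variable $\varphi(K)$ has bounded differences in at most $C_d\Lambda^{d-2}n^d$ independent variables. By McDiarmid's inequality and the Borel--Cantelli lemma, almost surely $|\varphi(K)-\E\varphi(K)|\le n^{d/2+1}$ for all large $n$ and for $K\in\{K_c,K_c\pm\delta\}$. This is much smaller than $\delta\mathsf V$.

Let $E_n$ and $E^\pm$ be minimal cutsets for $K_c$ and $K_c\pm\delta$. By minimality,
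$$M(E_n)\geq\frac{\varphi(K_c+\delta)-\varphi(K_c)}\delta\geq M(E^+)$$
and
$$L(E_n)\geq\varphi(K_c)-K_c\,\frac{\varphi(K_c)-\varphi(K_c-\delta)}\delta\geq L(E^-)-\delta M(E^-)\,.$$
The middle terms are concentrated, and Proposition \ref{cylinder} bounds their means from below. Moreover Lemma \ref{conf} gives $\limsup_n\E\varphi(K_c)/\mathsf V\le f=\eta+O(\eta^2)$.

Hence, almost surely, $L(E_n)\geq(\eta-O(\eta^2))\mathsf V$ for large even $n$, and $L(E_n)=\varphi(K_c)-K_cM(E_n)\le O(\eta^2)\mathsf V$ for large odd $n$. Finally $|E_n|=\mathsf E+2kL(E_n)$, with $\mathsf E\sim k^2\mathsf V$ and $\cH^{d-1}(nA)\sim k\mathsf V$. So $|E_n|/\cH^{d-1}(nA)$ is eventually at least $k+2\eta-O(\eta^2)$ along the even integers, and at most $k+O(\eta^2)$ along the odd ones. For $\eta$ small, this proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aharony} A.~Aharony. Tricritical points in systems with random fields. \emph{Phys. Rev. B}, 18, 1978.
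\bibitem{BGP} M.~Bassan, S.~Gilboa and R.~Peled. Non-constant ground configurations in the disordered ferromagnet. arXiv:2309.06437.
\bibitem{Bates} E.~Bates. Empirical measures, geodesic lengths, and a variational formula in first-passage percolation. arXiv:2006.12580.
\bibitem{BL} M.~Ben-Or and N.~Linial. Collective coin flipping. In \emph{Randomness and Computation}, 1990.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BK} J.~Bricmont and A.~Kupiainen. Phase transition in the 3d random field Ising model. \emph{Comm. Math. Phys.}, 116, 1988.
\bibitem{CZLZ} Y.~Chen, J.~Zhou, R.~Liu and H.-J.~Zhou. The stability of long-range order in disordered systems: a generalized Ding--Zhuang argument. arXiv:2507.11445.
\bibitem{DT} B.~Dembin and M.~Th\'eret. Size of a minimal cutset in supercritical first passage percolation. arXiv:1803.04272.
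\bibitem{DZ} J.~Ding and Z.~Zhuang. Long range order for random field Ising and Potts models. \emph{Comm. Pure Appl. Math.}, 77, 2024.
\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli, Bayes, Laplace Anniversary Volume}. Springer, 1965.
\bibitem{Kesten} H.~Kesten. Surfaces with minimal random weights and maximal flows: a higher dimensional version of first-passage percolation. \emph{Illinois J. Math.}, 31, 1987.
\bibitem{KRS} A.~Krishnan, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Geodesic length and shifted weights in first-passage percolation. arXiv:2101.12324.
\bibitem{Marton} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.}, 6, 1996.
\bibitem{RT} R.~Rossignol and M.~Th\'eret. Existence and continuity of the flow constant in first passage percolation. \emph{Electron. J. Probab.}, 23, 2018.
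\bibitem{SW} R.~T.~Smythe and J.~C.~Wierman. \emph{First-Passage Percolation on the Square Lattice}. Lecture Notes in Mathematics 671. Springer, 1978.
\bibitem{Zhang} Y.~Zhang. Limit theorems for maximum flows on a lattice. \emph{Probab. Theory Related Fields}, 171, 2018.
\end{thebibliography}

\end{document}
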